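\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Fk}{\mathcal F}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short Proofs for BRW with Decreasing Steps]{Short Proofs for Branching Random Walk with Exponentially Decreasing Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Gurel-Gurevich and Solomyak proved three theorems about the limit measure of a branching random walk whose $n$-th step has size $\lam^n$. We give short, self-contained proofs of all three, two of them in a stronger form: (1) their estimate for the expected Sobolev norm becomes an identity; (2) for $\lam>(\sqrt5-1)/2$, interior points are almost surely dense in the support; (3) for every $\lam\in(0,1)$, the support is almost surely disconnected and has no isolated gaps. They proved (3) when $1/\lam$ is a Pisot number, and asked for which $\lam$ the support is almost surely disconnected.
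\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $T=\{1,\ldots,\ell\}^*$ be the rooted $\ell$-ary tree, $\ell\ge2$, and let $\partial T$ be its set of infinite rays. Give the vertices other than the root independent labels $a_v$ with a common finitely supported distribution $\eta$ on $\R$. For $\lam\in(0,1)$, the \emph{branching random walk with exponentially decreasing steps} assigns to a vertex $v$ and to a ray $\omega$ the positions
$$
f(v)=\sum_{n=1}^{|v|}a_{v|n}\lam^n,\qquad
f(\omega)=\sum_{n=1}^{\infty}a_{\omega|n}\lam^n,
$$
where $v|n$ is the ancestor of $v$ at level $n$. Push the uniform measure $m$ on $\partial T$ forward by $f$. The result is a random measure $\mu$ with compact support $S=f(\partial T)$. By the \emph{basic model} we mean the case in which $\ell=2$ and $\eta$ is uniform on two points.

Benjamini, Gurel-Gurevich and Solomyak \cite{BGS} studied the smoothness of $\mu$ and the topology of $S$. Related measures appear earlier in \cite{ADHP}. Allaart and Jones \cite{AJ} and Allaart and Streck \cite{AS} have since studied the dimension of $S$ when the underlying similitudes satisfy the open set condition. Interior points of other overlapping random sets are treated in \cite{RS,DSSS,OS,BR}. Our purpose is to simplify the proofs of the three theorems of \cite{BGS}, numbered 1.1, 1.7 and 1.9 in the arXiv version. Our proofs of them use only textbook probability.

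The first theorem compares $\mu$ with the law $\nu$ of $\sum_{n\ge1}b_n\lam^n$, where the $b_n$ are independent with distribution $\eta$. For a probability measure $\sigma$ on $\R$ write
$$
\|\sigma\|_{2,\gamma}^2=\int_\R|\widehat\sigma(t)|^2|t|^{2\gamma}\,dt\in[0,\infty].
$$

\begin{theorem}\label{th-four}
For any $\ell$, $\eta$ and $\lam$ as above,

{\bf (i)} $\E|\widehat\mu(t)|^2\ge|\widehat\nu(t)|^2$ for every $t\in\R$;

{\bf (ii)} if $\gamma\ge0$ and $\lam^{1+2\gamma}>1/\ell$, then
$$
\E\|\mu\|_{2,\gamma}^2=\frac{\ell-1}{\ell-\lam^{-1-2\gamma}}\,\|\nu\|_{2,\gamma}^2 .
$$
\end{theorem}

In \cite{BGS}, part (ii) is the upper bound $C_1+C_2\|\nu\|_{2,\gamma}^2$. We use the same decomposition of pairs of rays as that paper, which follows Bluhm \cite{Bluhm}. Performing it on $\partial T$ gives an exact formula, so neither approximating measures nor a splitting of the frequencies is needed. As in \cite{BGS}, classical facts about $\nu$ now transfer to $\mu$.

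\begin{corollary}\label{cor-meas}
In the basic model, $\mu$ almost surely (a.s.) has a density in $L^2$ for Lebesgue-a.e.\ $\lam\in(\frac12,1)$. It is a.s.\ singular if $1/\lam\in(1,2)$ is a Pisot number.
\end{corollary}

The other two theorems concern the support. Put $g=(\sqrt5-1)/2$.

\begin{theorem}\label{th-int}
In the basic model with $\lam\in(g,1)$, the interior of $S$ is a.s.\ nonempty and dense in $S$.
\end{theorem}

The general plan is to play a large deviation bound against a union bound at every scale. It goes back to Falconer and Grimmett \cite{FG} and to Benjamini and Kesten \cite{BK}. In \cite{BGS} it is carried out with greedy expansions, blocks of generations and an auxiliary grid of intervals. We use instead one explicit weight function whose expectation grows in a single generation. This property is Condition~B of Rams and Simon \cite{RS}, who convert it to a condition on nested intervals over several generations and then introduce a grid. Our weight is concave on its support, so we can work with it directly and omit both of those steps.

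\begin{theorem}\label{th-fract}
In the basic model with any $\lam\in(0,1)$, the following holds a.s. The set $S$ is disconnected, and for every component $(\alpha,\beta)$ of $\R\setminus S$ and every $\eps>0$,
$$
(\alpha-\eps,\alpha)\not\subset S\ \text{ if }\alpha>-\infty,
\qquad
(\beta,\beta+\eps)\not\subset S\ \text{ if }\beta<\infty .
$$
\end{theorem}

In \cite{BGS} this is proved for Pisot $1/\lam$, by following the extremal particles through many generations and separating them from their competitors with Garsia's lemma. We keep two ingredients of that proof: the extinction of a critical branching process, and the alteration of boundedly many labels (the ``finite energy'' idea of percolation theory \cite{NS}). The new point is that we push one subtree past the endpoint of a gap. This separates it from all competitors, whatever the arithmetic of $\lam$, and the total length of the resulting gaps reveals the level of the alteration up to a bounded error. Theorem~\ref{th-fract} answers the question in \cite{BGS} on disconnectedness which, to our knowledge, had remained open.

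\smallskip

\noindent{\bf Remark.} By Theorems~\ref{th-int} and~\ref{th-fract}, $S$ is a.s.\ an M-cantorval in the sense of Mendes and Oliveira \cite{MO} for every $\lam\in(g,1)$.

\section{Properties of the measure}

\begin{proof}[Proof of Theorem~\ref{th-four}]
By Fubini's theorem,
$$
\E|\widehat\mu(t)|^2=\iint\E\,e^{it(f(\omega)-f(\omega'))}\,dm(\omega)\,dm(\omega').
$$
The pairs of rays whose last common vertex is at level $k\ge0$ have measure $(1-1/\ell)\ell^{-k}$. For such a pair the first $k$ terms cancel, and $f(\omega)-f(\omega')$ is distributed as $\lam^k(X-X')$ with $X,X'$ independent of law $\nu$. Hence
\begin{equation}\label{eq-id}
\E|\widehat\mu(t)|^2=\Bigl(1-\frac1\ell\Bigr)\sum_{k=0}^\infty\ell^{-k}\,|\widehat\nu(\lam^kt)|^2 .
\end{equation}
The coefficients sum to one and $|\widehat\nu(\lam^kt)|=\prod_{n>k}|\widehat\eta(\lam^nt)|\ge|\widehat\nu(t)|$, which gives (i). Multiplying (\ref{eq-id}) by $|t|^{2\gamma}$ and integrating term by term, we get
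$$
\E\|\mu\|_{2,\gamma}^2=\Bigl(1-\frac1\ell\Bigr)\sum_{k=0}^\infty(\ell\lam^{1+2\gamma})^{-k}\,\|\nu\|_{2,\gamma}^2,
$$
which is (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-meas}]
Here $\nu$ is a Bernoulli convolution. Solomyak \cite{Sol} proved that it has an $L^2$ density for a.e.\ $\lam\in(\frac12,1)$, so the first claim follows from Theorem~\ref{th-four}(ii) with $\gamma=0$ and Plancherel's theorem. Erd\H os \cite{Erd} proved that $\nu$ is singular for Pisot $1/\lam\in(1,2)$. As R.~Lyons observed (see the final remark in \cite{BGS}), $\E\mu=\nu$, since each $f(\omega)$ has law $\nu$. So a Lebesgue null set carrying $\nu$ a.s.\ carries $\mu$.
\end{proof}

\section{Intervals in the support}

From now on we consider the basic model and put $\theta=1/\lam$. An affine change of variable lets us take the two labels to be $0$ and $\theta-1$. Then $S\subset[0,1]$, and a nonzero label at level $n+1$ contributes $(1-\lam)\lam^n$ to the position. Let $S_v$ be the image under $f$ of the rays through $v$. For every $n$,
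$$
S=\bigcup_{|v|=n}S_v,\qquad S_v\subset I(v):=[f(v),f(v)+\lam^{|v|}],
$$
and $\theta^{|v|}(S_v-f(v))$ has the same law as $S$.

Let $d(x)=\max\{0,\min\{x,1-x\}\}$. Our weight is a small power of $d$. The next lemma is a one-step form of the branching of expansions in base $\theta$, which was found by Erd\H os, Jo\'o and Komornik \cite{EJK} and quantified by Feng and Sidorov \cite{FS}.

\begin{lemma}\label{lem-weight}
If $\lam\in(g,1)$, there are $s\in(0,1]$ and $\rho>1$ such that $h=d^s$ satisfies
$$
h(\theta x)+h(\theta x-\theta+1)\ge\rho\,h(x)\qquad\text{for all }x\in\R .
$$
\end{lemma}

\begin{proof}
The second term equals $h(\theta(1-x))$, so both sides are invariant under $x\mapsto1-x$, and it suffices to consider $0<x\le\frac12$. The assumption $\lam>g$ says that $1-\lam<\lam/(1+\lam)$. Fix $b$ strictly between these two numbers. Then $\kappa:=\min\{\theta,1/b-\theta\}>1$.

If $0<x\le b$, then $d(\theta x)=x\min\{\theta,1/x-\theta\}\ge\kappa\,d(x)$. If $b\le x\le\frac12$, then $x\in(1-\lam,\lam)$, so $d(\theta x)$ and $d(\theta(1-x))$ are both positive. By compactness they are at least some $\delta>0$ on this range. Choose $s\in(0,1]$ with $2\delta^s>1$. Since $h\le1$, we can take $\rho=\min\{\kappa^s,2\delta^s\}$.
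\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-int}]
Place a copy of $h$ on each interval of level $n$ and add:
$$
Z_n(x)=\sum_{|v|=n}h\bigl(\theta^n(x-f(v))\bigr).
$$
Let $\Fk_n$ be generated by the labels up to level $n$. Given $\Fk_n$, the terms of $Z_{n+1}(x)$ are independent and lie in $[0,1]$. Each vertex has two children, and each child takes either label with probability $\frac12$, so Lemma~\ref{lem-weight} gives $\E(Z_{n+1}(x)\mid\Fk_n)\ge\rho Z_n(x)$. For a random variable $Y\in[0,1]$, convexity gives $\E\rho^{-Y}\le1-(1-1/\rho)\E Y\le e^{-(1-1/\rho)\E Y}$. Multiplying these bounds,
$$
\E\bigl(\rho^{-Z_{n+1}(x)}\mid\Fk_n\bigr)\le e^{-(\rho-1)Z_n(x)}.
$$
By Markov's inequality, on the event $Z_n(x)>n^2$ we have
\begin{equation}\label{eq-dev}
\Prob\bigl(Z_{n+1}(x)\le(n+1)^2\mid\Fk_n\bigr)\le\eps_n:=\rho^{(n+1)^2}e^{-(\rho-1)n^2}.
\end{equation}
Note that $\sum_n2^n\eps_n<\infty$, because $\log\rho<\rho-1$.

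The function $Z_N$ is continuous, vanishes outside $[0,1]$, and has integral $(2\lam)^N\int h$. Fix any $N$ so large that this integral exceeds $N^2$. Then $Z_N>N^2$ on some nondegenerate closed interval $J$, which we choose as a function of the labels up to level $N$. For $n\ge N$ let
$$
H_n=\{Z_n>n^2\text{ everywhere on }J\},
$$
so that $H_N$ always occurs.

An interval $I(v)$ of level $n+1$ has at most $2^{n+1}$ possible positions. Cut $J$ at the endpoints of all of them. On each piece, every term of $Z_{n+1}$ is concave, since $h$ is concave on $[0,1]$ and zero off $(0,1)$. So the minimum of $Z_{n+1}$ on $J$ is attained at an endpoint of a piece. There are at most $2^{n+3}$ such endpoints, and they are determined by $\Fk_N$. Thus (\ref{eq-dev}) yields
$$
\Prob(H_n\setminus H_{n+1})\le2^{n+3}\eps_n\qquad(n\ge N).
$$

If all the $H_n$ occur, then every $x\in J$ lies in some $I(v)$ of each level $n\ge N$, hence within $\lam^n$ of the closed set $S$. In that case $J\subset S$. Therefore $S$ has nonempty interior with probability at least $1-\sum_{n\ge N}2^{n+3}\eps_n$, which tends to $1$ as $N\to\infty$. It follows that a.s.\ every $S_v$ has nonempty interior. As $S_v$ has diameter at most $\lam^{|v|}$, the interior of $S$ is dense in $S$.
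\end{proof}

\section{The support is always fractured}

We keep the notation of Section 3, now with arbitrary $\lam\in(0,1)$. Fix an integer $k$ with
$$
c:=1-\lam-\lam^k>0,
$$
and let $K=2^{k+1}-2$ be the number of descendants of a vertex in the next $k$ generations. Fix also $q<r$, and define the random variables
$$
\beta=\min\bigl((S\cap[q,r])\cup\{r\}\bigr),\qquad
G=\operatorname{Leb}\bigl([\beta,r]\setminus S\bigr).
$$
The event we have to exclude is
$$
B=\{q<\beta<r\ \text{ and }\ [\beta,r]\subset S\}.
$$
For a vertex $v$ of level $n$ consider the events
\begin{align*}
B_v&=B\cap\{\beta\in S_v\ \text{ and }\ q\le f(v)\le\beta-(1-\lam)\lam^n\},\\
C_v&=\{v\text{ is the only vertex of level $n$ with }\beta\in S_v\}\cap\{c\lam^n\le G\le\lam^n\}.
\end{align*}

\begin{lemma}\label{lem-push}
$\Prob(B_v)\le2^K\,\Prob(C_v)$ for every $v$.
\end{lemma}

\begin{proof}
Reset to $0$ the $K$ labels in the $k$ generations below $v$, and use primes for the new configuration. We claim that this maps $B_v$ into $C_v$. Indeed, on $B_v$,
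$$
S'_v\subset[f(v),f(v)+\lam^{n+k}]\subset[q,\beta-c\lam^n].
$$
The other sets $S_w$ of level $n$ are unchanged. They miss $[q,\beta)$. They also cover $(f(v)+\lam^n,r]$, because this interval (possibly empty) lies in $[\beta,r]\subset S$ and misses $S_v$. Consequently $\beta'=\min S'_v$, this point lies in no other $S_w$ of level $n$, and
$$
(\beta-c\lam^n,\beta)\ \subset\ [\beta',r]\setminus S'\ \subset\ I(v).
$$
Hence $c\lam^n\le G'\le\lam^n$, which proves the claim. Since the labels are independent,
$$
\Prob(B_v)\le\Prob(C_v\mid\text{the $K$ labels are all }0)\le2^K\,\Prob(C_v).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-fract}]
At each level at most one of the events $C_v$ occurs, and the inequalities $c\lam^n\le G\le\lam^n$ hold for at most $1+\log c/\log\lam$ values of $n$. So Lemma~\ref{lem-push} gives
$$
\sum_v\Prob(B_v)\le2^K\,\E\sum_v\mathbf 1_{C_v}\le2^K\Bigl(1+\frac{\log c}{\log\lam}\Bigr)<\infty .
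$$
By the Borel--Cantelli lemma, a.s.\ only finitely many $B_v$ occur.

On the other hand, the descendants of a vertex that are reached through zero labels form a Galton--Watson tree with offspring law $\mathrm{Bin}(2,\frac12)$. This tree is critical, hence a.s.\ finite. So a.s.\ every ray carries infinitely many nonzero labels. On $B$, take a ray $\omega$ with $f(\omega)=\beta$. Then $f(\omega|n)\ge q$ for all large $n$, and $f(\omega|n)\le\beta-(1-\lam)\lam^n$ whenever $a_{\omega|(n+1)}\ne0$. Thus, a.s.\ on $B$, infinitely many $B_v$ occur. We conclude that $\Prob(B)=0$.

If $S$ contains an interval starting at the right endpoint of a component of $\R\setminus S$, then $B$ occurs for some rational $q<r$. So a.s.\ this does not happen. Exchanging the two labels replaces $S$ by $1-S$, which gives the statement about left endpoints.

In particular, $S$ is a.s.\ not a nondegenerate interval. It remains to exclude a single point. With a fixed positive probability, a vertex $v$ has both a downward path of $k$ zero labels and a child with a nonzero label. In that case $S_v$ has diameter at least $c\lam^{|v|}$. The $2^n$ vertices of level $n$ provide independent trials, so a.s.\ such a vertex exists. Hence $S$ is a.s.\ disconnected.
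\end{proof}

\section{Further directions}

{\bf 1.} Suppose that the tree is $\ell$-ary and that the smaller of the two labels has probability $p\in(0,1/\ell]$. The zero clusters are still finite, so Section 4 gives the assertion of Theorem~\ref{th-fract} about right endpoints $\beta$. One only replaces $2^K$ by $p^{-K}$, with $K=\ell+\cdots+\ell^k$.

{\bf 2.} We do not address two other questions of \cite{BGS}: for which $\lam\in(\frac12,g)$ the set $S$ contains an interval, and how the lengths of its gaps are distributed. By Theorem~\ref{th-fract} there are a.s.\ infinitely many gaps, so the second question now arises for every $\lam$.

\begin{thebibliography}{99}

\bibitem{AJ} P. Allaart and T. Jones, \emph{Random subsets of Cantor sets generated by trees of coin flips}, arXiv:2308.04569.

\bibitem{AS} P. Allaart and L. Streck, \emph{The dimension of random subsets of self-similar sets generated by branching random walk}, arXiv:2506.22959.

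\bibitem{ADHP} H. Allouba, R. Durrett, J. Hawkes and E. Perkins, \emph{Super-tree random measures}, J. Theoret. Probab. \textbf{10} (1997), no.~3.

\bibitem{BR} B. B\'ar\'any and M. Rams, \emph{Smoothness of random self-similar measures on the line and the existence of interior points}, arXiv:2412.06008.

\bibitem{BGS} I. Benjamini, O. Gurel-Gurevich and B. Solomyak, \emph{Branching random walk with exponentially decreasing steps, and stochastically self-similar measures}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1625--1643; arXiv:math/0608271.

\bibitem{BK} I. Benjamini and H. Kesten, \emph{Percolation of arbitrary words in $\{0,1\}^{\mathbb N}$}, Ann. Probab. \textbf{23} (1995), 1024--1060.

\bibitem{Bluhm} C. Bluhm, \emph{Fourier asymptotics of statistically self-similar measures}, J. Fourier Anal. Appl. \textbf{5} (1999), 355--362.

\bibitem{DSSS} M. Dekking, K. Simon, B. Sz\'ekely and N. Szekeres, \emph{The interior of randomly perturbed self-similar sets on the line}, arXiv:2305.00246.

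\bibitem{Erd} P. Erd\H os, \emph{On a family of symmetric Bernoulli convolutions}, Amer. J. Math. \textbf{61} (1939), 974--976.

\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, \emph{Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems}, Bull. Soc. Math. France \textbf{118} (1990), 377--390.

\bibitem{FG} K. J. Falconer and G. R. Grimmett, \emph{On the geometry of random Cantor sets and fractal percolation}, J. Theoret. Probab. \textbf{5} (1992), 465--485.

\bibitem{FS} D.-J. Feng and N. Sidorov, \emph{Growth rate for beta-expansions}, Monatsh. Math. \textbf{162} (2011), 41--60; arXiv:0902.0488.

\bibitem{MO} P. Mendes and F. Oliveira, \emph{On the topological structure of the arithmetic sum of two Cantor sets}, Nonlinearity \textbf{7} (1994), 329--343.

\bibitem{NS} C. M. Newman and L. S. Schulman, \emph{Infinite clusters in percolation models}, J. Statist. Phys. \textbf{26} (1981), 611--628.

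\bibitem{OS} V. Orgov\'anyi and K. Simon, \emph{Interior points and Lebesgue measure of overlapping Mandelbrot percolation sets}, arXiv:2407.06750.

\bibitem{RS} M. Rams and K. Simon, \emph{Projections of fractal percolations}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 530--545; arXiv:1306.3844.

\bibitem{Sol} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H os problem)}, Ann. of Math. (2) \textbf{142} (1995), 611--625.

\end{thebibliography}

\end{document}
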